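\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vect}{Vect}

\title{Equilibria of four-wave collision kernels\\ with a merely continuous dispersion law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all the collision invariants of the four-wave kinetic equation when the dispersion law is only continuous. The result holds on any connected open subset of $\R^d$, $d\ge2$, under the non-degeneracy condition of Breden and Desvillettes, read in the sense of distributions. No regularity is asked of the invariants. Those which are Borel measurable or positive are combinations of mass, momentum, energy and at most one further function, which is carried by a set of codimension two and does occur for gravity waves. The proof is topological. As complements, we show that the almost everywhere version of the statement holds for laws in $W^{1,1}_{loc}$ but fails for H\"older laws, and we prove a coercivity estimate for every non-degenerate law of class $\CC^1$.
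\end{abstract}

\bigskip
\noindent{\bf Key words:} weak turbulence, collision invariants, H-theorem, Pexider equation, coercivity

\section{Introduction}

The equilibria of a gas are dictated by the quantities that its collisions conserve. For the Boltzmann equation these are mass, momentum and kinetic energy. The case of equality in the H-theorem asserts that there are no others, so that the equilibria are Maxwellian.

\medskip

In weak turbulence theory (cf.\ \cite{ZLF}), the kinetic energy is replaced by a dispersion law $\omega:\Omega\to\R$. Throughout the paper, $d\ge2$ and $\Omega$ is a nonempty connected open subset of $\R^d$. We write
\[
\hat v:=(v,\omega(v))\in\R^{d+1},
\]
and use the abbreviations $f_*=f(v_*)$, $f'=f(v')$, $f'_*=f(v'_*)$. The four-wave operator reads
\[
Q_W(f)(v)=\int W\,\big[f'f'_*(f+f_*)-ff_*(f'+f'_*)\big]\,\delta(\hat v+\hat v_*-\hat v'-\hat v'_*)\,dv_*dv'dv'_*,
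\]
where $W=W(v,v_*,v',v'_*)\ge0$ has the usual symmetries. For $f>0$ and $g=1/f$, the entropy production is formally
\begin{equation}\label{eq:entropy}
\int Q_W(f)\,g\,dv=\frac14\int W\,ff_*f'f'_*\,(g+g_*-g'-g'_*)^2\,\delta(\hat v+\hat v_*-\hat v'-\hat v'_*)\,dv\,dv_*dv'dv'_*.
\end{equation}
We call \emph{collision} a quadruple $(v,v_*,v',v'_*)\in\Omega^4$ such that $\hat v+\hat v_*=\hat v'+\hat v'_*$. Finding the equilibria then means finding the functions $g$ for which collisions satisfy
\begin{equation}\label{eq:inv}
g(v)+g(v_*)=g(v')+g(v'_*).
\end{equation}

Let us say that $\omega$ is \emph{non-degenerate} on an open set $U\subset\Omega$ if, for some $j\ne k$,
\begin{equation}\label{eq:nd}
1,\ \pa_j\omega,\ \pa_k\omega\quad\text{are linearly independent as distributions on }U.
\end{equation}
When $U$ is not mentioned, it is $\Omega$. Breden and Desvillettes \cite{BD} considered $d\in\{2,3\}$, $\Omega=\R^d\setminus\{0\}$ and a non-degenerate $\omega$ of class $\CC^2$. They proved that $g=a+b\cdot v+c\,\omega$ in two settings. In the first one \cite[Theorem 1.1]{BD}, $g$ is of class $\CC^1$ and \eqref{eq:inv} holds for every collision. In the second one \cite[Theorem 1.3]{BD}, $g$ is locally integrable, \eqref{eq:inv} holds almost everywhere, and the boundary of the set $\{\nabla\omega(v)\neq\nabla\omega(v_*)\}$ is assumed to be negligible.

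\medskip

Our main purpose is to solve \eqref{eq:inv} when $\omega$ is only continuous, possibly nowhere differentiable, and $g$ is an arbitrary function. Grazing collisions are enough for this. We fix an open set $\NN\subset\Omega^4$ containing all the quadruples $(v,v_*,v,v_*)$, for instance $\NN=\Omega^4$, and we call \emph{$\NN$-invariant} any $g:\Omega\to\R$ satisfying \eqref{eq:inv} for every collision in $\NN$.

A subset of an open set $U\subset\R^n$ is called \emph{thin} if it is closed in $U$ and locally contained in a finite union of affine subspaces of codimension two. Thin sets are negligible, and they are discrete when $n=2$. A map $\Lambda$ is called \emph{additive} if $\Lambda(Z+Z')=\Lambda(Z)+\Lambda(Z')$ for all $Z,Z'$.

Here is our main result.

\begin{theorem}\label{th:main}
Let $\omega\in\CC(\Omega,\R)$ be non-degenerate. There is a function $\chi:\Omega\to\{-1,0,1\}$, which vanishes outside a thin set and at every point where $\omega$ is differentiable, such that the $\NN$-invariants are exactly the functions
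\begin{equation}\label{eq:general}
g(v)=a+\Lambda(v,\omega(v))+\gamma\,\chi(v),
\end{equation}
with $a,\gamma\in\R$ and $\Lambda:\R^{d+1}\to\R$ additive.

If $g$ is Borel measurable, or bounded from below, then $\Lambda$ is linear, that is,
\[
g(v)=a+b\cdot v+c\,\omega(v)+\gamma\,\chi(v)\qquad\text{for all }v\in\Omega,
\]
with $b\in\R^d$ and $c\in\R$. In particular, the continuous $\NN$-invariants are the functions $a+b\cdot v+c\,\omega(v)$.
\end{theorem}

Thus every $f>0$ for which $1/f$ is an invariant coincides with a Rayleigh--Jeans distribution $(a+b\cdot v+c\,\omega)^{-1}$ outside a thin set, even if $f$ is not assumed to be measurable.

\medskip

One may ask whether continuity of $\omega$ also suffices when \eqref{eq:inv} only holds almost everywhere. It does not (see Remark \ref{rem:sharp}), but one integrable derivative does. For $\omega\in W^{1,1}_{loc}(\Omega)$, set
\[
A:=\{(v,v_*)\in\Omega^2:\ \nabla\omega(v)\ne\nabla\omega(v_*)\}.
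\]
We say that a Lebesgue measurable function $g$ is \emph{conserved near} a point of $\Omega^2$ if this point has a neighborhood $U$ such that, for some Borel function $\Phi:\R^{d+1}\to\R$,
\begin{equation}\label{eq:ae}
g(v)+g(v_*)=\Phi(\hat v+\hat v_*)\qquad\text{for a.e.\ }(v,v_*)\in U\cap A.
\end{equation}
To compare this with \eqref{eq:inv}, suppose that $\omega\in\CC^1$, and consider a point of $A$ where $\pa_j\omega(v)\neq\pa_j\omega(v_*)$. By the inverse function theorem, it has arbitrarily small neighborhoods $U\subset A$ on which
\begin{equation}\label{eq:chart}
(v,v_*)\mapsto(Z,\tau):=\big(\hat v+\hat v_*,\,(v_k)_{k\ne j}\big)
\end{equation}
is a $\CC^1$ diffeomorphism onto a product of two balls, with $dv\,dv_*=J\,dZ\,d\tau$ and $J=|\pa_j\omega(v)-\pa_j\omega(v_*)|^{-1}$. We call such a $U$ a \emph{chart}. The collisions in $U\times U$ are the pairs $(Z,\tau),(Z,\tau')$. By Fubini's theorem, \eqref{eq:ae} holds in a chart if and only if \eqref{eq:inv} holds for a.e.\ $(Z,\tau,\tau')$. The latter is the condition imposed near each point of $A$ in \cite[Theorem 1.3]{BD}, so that this theorem is contained in case (ii) below.

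\begin{theorem}\label{th:ae}
Let $\omega\in W^{1,1}_{loc}(\Omega)$ be non-degenerate and let $g:\Omega\to\R$ be Lebesgue measurable. Assume that
\begin{enumerate}
\item[(i)] $g$ is conserved near every point of $\Omega^2$, or that
\item[(ii)] $\omega\in\CC^1(\Omega)$ and $g$ is conserved near every point of $A$.
\end{enumerate}
Then there are $a,c\in\R$ and $b\in\R^d$ such that $g(v)=a+b\cdot v+c\,\omega(v)$ for a.e.\ $v\in\Omega$.
\end{theorem}

The following examples explain the form of these two statements.

\begin{remark}\label{rem:sharp}
(a) \emph{The function $\chi$ cannot be omitted.} Let $\omega(v)=|v|^\alpha$ on $\R^d$, with $0<\alpha<1$ (gravity waves correspond to $d=2$, $\alpha=1/2$). Since $|x+y|^\alpha<|x|^\alpha+|y|^\alpha$ for $x,y\neq0$, a collision involving the velocity $0$ satisfies $\{v,v_*\}=\{v',v'_*\}$. Hence $\chi=\pm\one_{\{0\}}$. Likewise, $\omega=(v_1^2+v_2^2)^{\alpha/2}$ gives $\chi=\pm\one_{\{v_1=v_2=0\}}$, so that codimension two is attained in every dimension.

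\smallskip
(b) \emph{Continuity cannot be dropped in Theorem \ref{th:main}.} If $\omega=|v|^2+3\cdot\one_{\{v_1>0\}}$ on the unit ball, then $\one_{\{v_1>0\}}$ is an invariant.

\smallskip
(c) \emph{The almost everywhere statement fails for $\omega\in BV\cap\CC^{0,\alpha}$, for any $\alpha\in(0,1)$.} Let $\theta$ be the Cantor function of the self-similar Cantor set made of two pieces of ratio $2^{-1/\alpha}$. It is nondecreasing, $\alpha$-H\"older, and rational almost everywhere. On $(0,1)^d$, the law $\omega=\theta(v_1)+\sqrt2\,\theta(v_2)$ is non-degenerate. Put $\Phi(s,x+\sqrt2\,y)=x$ for $s\in\R^d$ and $x,y\in\Q$, and $\Phi=0$ elsewhere. Then $g=\theta(v_1)$ satisfies $g+g_*=\Phi(\hat v+\hat v_*)$ a.e.\ in $\Omega^2$, although $g\notin\Vect(1,v_1,\dots,v_d,\omega)$.

\smallskip
(d) \emph{Non-degeneracy is necessary in Theorem \ref{th:ae}(ii).} If $\omega\in\CC^1$ is degenerate, then $\nabla\omega$ takes its values in a line $p+\R e$. In a chart, the hypersurfaces $\tau\mapsto v(Z,\tau)$ are then normal to $e$, so that every measurable function of $e\cdot v$ is conserved near every point of $A$. The assumption cannot be removed from Theorem \ref{th:main} either: if $\omega$ is a strictly convex function of $v_1$, every function of $v_1$ is an invariant. Describing the $\NN$-invariants of all degenerate laws would include the case $d=1$, which we do not treat.
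\end{remark}

For $\omega=|v|^2$, the classification goes back to Boltzmann. Its history and its extension to measurable functions are presented in \cite{AC}, and the relativistic case in \cite{CK}. Besides \cite{BD}, the closest results for general laws are those of Spohn and Charalambides. Spohn \cite{Spohn} treats integrable invariants in any dimension $d\ge2$, for periodic laws which are of class $\CC^2$ with invertible Hessian outside a set of positive codimension. Charalambides \cite{Ch} finds the measurable solutions of the multiplicative form of \eqref{eq:ae} on smooth connected hypersurfaces which are nowhere flat and contain no piece of cylinder. These works all use the differentiable structure of the set of collisions.

No such structure is available in Theorem \ref{th:main}, and we use plane topology instead. We first show that the level sets of two increments $\omega(\cdot+k)-\omega$ and $\omega(\cdot+l)-\omega$ must meet, for an open set of shifts and levels. This turns \eqref{eq:inv} into Pexider's equation on an open set, and gives the form of $g$ on a part of $\Omega$ where $\omega$ is still non-degenerate. (Reductions to Cauchy's equation are classical for $\omega=|v|^2$, cf.\ \cite{AC}, and so is the local solution of Pexider's equation, cf.\ \cite{RB}.) Collisions with velocities from that part then carry the formula to all of $\Omega$ except a thin set. On this set, a sign argument leaves room for one invariant at most.

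The proof of Theorem \ref{th:ae} is closer to earlier work. It applies to $e^{\ii g}$ an integration by parts due to Spohn \cite{Spohn}, followed by the method of \cite{BD,De}, in which well-chosen test functions yield a linear system for the gradient.

\medskip

We end with a quantitative form of the H-theorem. When $\omega\in\CC^1$, the Dirac mass in \eqref{eq:entropy} defines on the collisions belonging to $A\times A$ the measure
\[
d\mu=\frac{d\mathcal H^{d-1}(v')}{|\nabla\omega(v')-\nabla\omega(v'_*)|}\,dv\,dv_*,
\]
which equals $J(Z,\tau)J(Z,\tau')\,dZ\,d\tau\,d\tau'$ in charts. We set
\[
D_r(g):=\Big(\int W\,|g+g_*-g'-g'_*|^r\,d\mu\Big)^{1/r}\in[0,\infty].
\]

\begin{theorem}\label{th:coer}
Let $\omega\in\CC^1(\Omega,\R)$ be non-degenerate and $1<r<\infty$. Let $W\ge0$ be continuous on $\Omega^4$, with $W(v,v_*,v,v_*)>0$ for $(v,v_*)\in A$. For every compact $K\subset\Omega$ there is a constant $C$ such that, for all $g\in L^r_{loc}(\Omega)$,
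\begin{equation}\label{eq:coer}
\inf_{a,b,c}\|g-a-b\cdot v-c\,\omega\|_{L^r(K)}\le C\,D_r(g).
\end{equation}
\end{theorem}

For $r=2$, this is a coercivity estimate for the linearized operator. Such estimates are known with explicit constants for the Boltzmann equation \cite{BM}; see also \cite{Me} for the four-wave equation. Our constant comes from a compactness argument and is not explicit.

\begin{remark}
(a) Let $\Omega=\R^d$, and let $\omega$, $g$ and $W$ be $\Z^d$-periodic in each variable. Apply \eqref{eq:coer} with $K=[0,2]^d$ and the kernel $We^{-|v|-|v_*|-|v'|}$. The right-hand side is controlled by the same integral over the torus, and so is $b$, by comparing adjacent cells. The quadratic form of the linearized phonon operator therefore has a spectral gap above $\Vect(1,\omega)$.

\smallskip
(b) The estimate can fail for Lipschitz laws. Take $\omega=|v|$ on $\R^d$ with $d\ge4$, and $W=e^{-|v|-|v_*|}$. For fixed $(v,v_*)\in A$, write $(s,t)=\hat v+\hat v_*$. The mass of $\mu$ in the variable $v'$ is the $t$-derivative of the volume $c_d\,t\,(t^2-|s|^2)^{(d-1)/2}$ of the ellipsoid $\{|v'|+|s-v'|\le t\}$. Since $t^2-|s|^2\le4|v||v_*|$, we get $D_r(g)^r\le C\int|g|^r|v|^{(d-3)/2}dv$. Hence \eqref{eq:coer} fails on the closed unit ball for $g=\one_{\{|v|<\varepsilon\}}$, as $\varepsilon\to0$.
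\end{remark}

Theorem \ref{th:main} is proved in Section \ref{sec:main}. Sections \ref{sec:ae} and \ref{sec:coer} contain the proofs of Theorems \ref{th:ae} and \ref{th:coer}.

\section{Proof of the main result}\label{sec:main}

In this section $\omega$ is continuous and non-degenerate. We write $\Delta_h\omega(v):=\omega(v+h)-\omega(v)$. For four points of $\Omega$,
\begin{equation}\label{eq:incr}
(x,\,y+h,\,x+h,\,y)\ \text{is a collision}\iff\Delta_h\omega(x)=\Delta_h\omega(y).
\end{equation}

We begin with a substitute for the range of $\nabla\omega$. For a nonempty open set $U\subset\Omega$, let $\PP(U)$ be the convex set of the mean slopes
\[
p_\rho:=-\int\omega\,\nabla\rho\,dv,\qquad\rho\in\CC_c^\infty(U),\quad\rho\ge0,\quad\int\rho\,dv=1.
\]
Moving the translation onto $\rho$, we see that
\begin{equation}\label{eq:mean}
\int\rho\,\Delta_h\omega\,dv=p_\rho\cdot h+O(|h|^2)\qquad\text{as }h\to0.
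\end{equation}

\begin{lemma}\label{lem:slopes}
\begin{enumerate}
\item[(a)] The law $\omega$ is non-degenerate on $U$ if and only if $\PP(U)$ is not contained in a line. If $\PP(U)\subset p+V$ for a linear subspace $V$, then on each ball contained in $U$ the function $\omega(v)-p\cdot v$ depends only on the orthogonal projection of $v$ on $V$.
\item[(b)] Let $U$ be an open ball and let $p$ belong to the relative interior of $\PP(U)$. There is a compact set $Y\subset U$ such that, for every small enough $h\in\R^d$, some $y\in Y$ satisfies $\Delta_h\omega(y)=p\cdot h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\rho$ span $\CC_c^\infty(U)$. Thus, for $\xi\in\R^d$ and $\kappa\in\R$, the distribution $\xi\cdot\nabla\omega$ equals $\kappa$ on $U$ if and only if $\xi\cdot p_\rho=\kappa$ for all $\rho$. It follows that the dimension of $\Vect(1,\pa_1\omega,\dots,\pa_d\omega)$ exceeds by one that of the affine hull of $\PP(U)$. It also follows, when $\PP(U)\subset p+V$, that $\xi\cdot\nabla(\omega-p\cdot v)=0$ for all $\xi\perp V$. This proves (a).

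For (b), we subtract $p\cdot v$ from $\omega$ and assume $p=0$. Let $V$ be the linear span of $\PP(U)$, with an orthonormal basis $(e_m)$. For some $\varepsilon>0$, each vector $\pm\varepsilon e_m$ is the mean slope of some $\rho$. Let $Y\subset U$ be a closed ball containing the supports of these finitely many functions. If $h\in V\setminus\{0\}$ is small, then $\Delta_h\omega$ takes both signs on $Y$ by \eqref{eq:mean}, hence vanishes somewhere on $Y$. The case $h=0$ is trivial. Finally, by (a), replacing a small $h\in\R^d$ by its projection on $V$ does not change $\Delta_h\omega$ on $Y$.
\end{proof}

By a \emph{continuum} we mean a compact connected set with more than one point. We shall use the following classical fact twice.

\begin{lemma}\label{lem:top}
A relatively closed subset of an open planar disc whose complement in the disc is not connected contains a continuum.
\end{lemma}

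\begin{proof}
Otherwise this set is a countable union of totally disconnected compact sets, so its topological dimension is at most $0$ \cite[Chapter II]{HW}. Such a set cannot disconnect the plane \cite[Theorem IV 4]{HW}, to which the disc is homeomorphic.
\end{proof}

The next proposition, which produces the additive map, is the heart of the proof.

\begin{proposition}\label{prop:seed}
Let $g$ be an $\NN$-invariant. There is an additive map $\Lambda:\R^{d+1}\to\R$ with the following property. The open set $R$ of the points near which
\[
\tilde g(v):=g(v)-\Lambda(\hat v)
\]
is constant is nonempty, and $\omega$ is non-degenerate on $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Choose three non-collinear mean slopes $p_{\rho_0},p_{\rho_1},p_{\rho_2}\in\PP(\Omega)$. Let $Y$ be the union of the supports of the $\rho_j$, and let $P:=\Vect(p_{\rho_1}-p_{\rho_0},p_{\rho_2}-p_{\rho_0})$. The quantity $\max_j|(p_{\rho_j}-p_{\rho_0})\cdot h|$ is a norm on $P$. By \eqref{eq:mean}, we can therefore fix $\delta>0$ such that
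\begin{equation}\label{eq:noperiod}
\Delta_h\omega\ \text{is not constant on }Y\qquad\text{for all }h\in P\text{ with }0<|h|\le2\delta.
\end{equation}
Let $B_y$ be the open ball of center $y$ and radius $3\delta$. As $Y$ is compact, we may decrease $\delta$ so that $B_y\times B_{y'}\times B_y\times B_{y'}\subset\NN$ for all $y,y'\in Y$. If $(v,w)$ and $(v',w')$ belong to $B_y\times B_{y'}$ and $\hat v-\hat w=\hat v'-\hat w'$, then $(v,w',v',w)$ is a collision in $\NN$. Hence there is a function $F_{y,y'}$ such that
\begin{equation}\label{eq:F}
g(v)-g(w)=F_{y,y'}(\hat v-\hat w)\qquad\text{for }(v,w)\in B_y\times B_{y'}.
\end{equation}

\emph{Step 2: level sets which meet.} Fix $y_0\in Y$ and consider the closed disc
\[
D:=\{y_0+h:\ h\in P,\ |h|\le\delta\}.
\]
Call an open ball $O\subset\R^d\times\R$ \emph{admissible} if there is $y\in Y$ such that $D+k\subset B_y$ for all $(k,t)\in O$. For $K=(k,t)$ in such a ball, set
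\[
L_K:=\{z\in D:\ \Delta_k\omega(z)=t\}.
\]
We claim the following.
\begin{quote}
$(*)$ For every continuum $C\subset D$ there is an admissible ball $O$, with rational center and radius, such that $C\cap L_K\neq\emptyset$ for all $K\in O$.
\end{quote}
Indeed, take two distinct points $x$ and $x+h$ in $C$. By \eqref{eq:noperiod}, some $y\in Y$ satisfies $\Delta_h\omega(y)\ne\Delta_h\omega(x)$. With $k_0:=y-x$, we have $D+k_0\subset B_y$ and
\[
\Delta_{k_0}\omega(x+h)-\Delta_{k_0}\omega(x)=\Delta_h\omega(y)-\Delta_h\omega(x)\ne0.
\]
So the set of the $(k,t)$ such that $D+k\subset B_y$ and $t$ lies strictly between $\Delta_k\omega(x)$ and $\Delta_k\omega(x+h)$ is open and nonempty. Since $C$ is connected, any rational ball inside this set proves $(*)$.

Let $O_0$ be a ball given by $(*)$ for $C=D$, and let $K=(k,t)\in O_0$. Since $O_0$ is open, $\Delta_k\omega-t$ takes both signs on $D$, hence on the corresponding open disc. By Lemma \ref{lem:top}, $L_K$ contains a continuum $C_K$.

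Let $M$ be the set of the $(k,t)\in O_0$ such that $\Delta_k\omega(q)=t$ for some $q\in\Q^d$ with $q,q+k\in\Omega$. It lies in a countable union of graphs of continuous functions, so it is meagre. We apply $(*)$ to $C_K$ for each $K\in O_0\setminus M$. There are only countably many rational balls. Baire's theorem thus provides an admissible ball $O_2$ and an open ball $O_1\subset O_0$ such that
\begin{equation}\label{eq:dense}
\{K\in O_1\setminus M:\ C_K\cap L_H\ne\emptyset\ \text{for all }H\in O_2\}\quad\text{is dense in }O_1.
\end{equation}
As $D$ is compact and $\omega$ is continuous, we may pass to the limit in $K$ and obtain
\begin{equation}\label{eq:meet}
L_K\cap L_H\neq\emptyset\qquad\text{for all }(K,H)\in O_1\times O_2.
\end{equation}
Both \eqref{eq:dense} and \eqref{eq:meet} persist if $O_1$ and $O_2$ are replaced by smaller balls.

\smallskip
\emph{Step 3: Pexider's equation.} Let $y_1,y_2\in Y$ be points showing that $O_1,O_2$ are admissible, and put $F_1=F_{y_1,y_0}$, $F_2=F_{y_2,y_0}$, $F_3=F_{y_1,y_2}$. For $K=(k,t)\in O_1$ and $H=(l,s)\in O_2$, pick $z\in L_K\cap L_H$. By \eqref{eq:F},
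\begin{gather*}
F_1(K)=g(z+k)-g(z),\qquad F_2(H)=g(z+l)-g(z),\\
F_3(K-H)=g(z+k)-g(z+l).
\end{gather*}
Therefore $F_1(K)-F_2(H)=F_3(K-H)$ on $O_1\times O_2$. Let $K$ and $H$ range over the concentric balls of half the radii. For small $Z\in\R^{d+1}$ we get
\[
F_1(K+Z)-F_1(K)=F_2(H+Z)-F_2(H).
\]
The common value depends neither on $K$ nor on $H$; call it $\Lambda(Z)$. It satisfies $\Lambda(Z+Z')=\Lambda(Z)+\Lambda(Z')$ for small $Z,Z'$. The formula $Z\mapsto n\Lambda(Z/n)$, which does not depend on the large integer $n$, then defines an additive map on $\R^{d+1}$ that agrees with $\Lambda$ near $0$. We still denote it by $\Lambda$. After shrinking $O_1$ and $O_2$ around their centers, $F_j-\Lambda$ is constant on $O_j$ for $j=1,2$.

Consequently $\tilde g(v)-\tilde g(w)$ is constant on the open set $\{(v,w)\in B_{y_j}\times B_{y_0}:\hat v-\hat w\in O_j\}$. Moving one variable at a time, we find that
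\begin{equation}\label{eq:inR}
z\in R\ \text{ and }\ z+k\in R\qquad\text{whenever }K=(k,t)\in O_1\cup O_2\text{ and }z\in L_K.
\end{equation}
In particular $R\ne\emptyset$.

\smallskip
\emph{Step 4: non-degeneracy on $R$.} Suppose that $\PP(R)\subset p+\R e$ with $e\ne0$. By Lemma \ref{lem:slopes}(a), whenever $z$ and $z+h$ are in $R$, the function $\Delta_h\omega(v)$ depends only on $e\cdot v$ in a neighborhood of $z$ in $\R^d$. Take $K=(k,t)$ in the set \eqref{eq:dense}, and let $C=C_K$.

We first show that $e\cdot v$ is constant on $C$. By \eqref{eq:inR}, we can cover $C$ by finitely many closed balls $\bar B(z_n,r_n)$ of $\R^d$ such that $\Delta_k\omega(v)$ depends only on $e\cdot v$ in $B(z_n,2r_n)$. If the interval $e\cdot C$ were not a point, one of the compact sets $e\cdot(C\cap\bar B(z_n,r_n))$ would contain a nonempty open interval $I$. We would then have $\Delta_k\omega=t$ on the nonempty open set $\{v\in B(z_n,2r_n):e\cdot v\in I\}$. This is impossible because $K\notin M$.

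Now choose $l\in\R^d$ and a nonempty open interval $I'$ with $\{l\}\times I'\subset O_2$. Let $C':=\{z\in C:\Delta_l\omega(z)\in I'\}$. By the choice of $K$, the function $\Delta_l\omega$ maps $C'$ onto $I'$. On the other hand, by \eqref{eq:inR}, it depends only on $e\cdot v$ near each point of $C'$. It is thus locally constant on $C'$, and takes countably many values there. This contradiction and Lemma \ref{lem:slopes}(a) finish the proof.
\end{proof}

We next show that $R$ is almost the whole of $\Omega$.

\begin{proposition}\label{prop:spread}
In the situation of Proposition \ref{prop:seed}, the set $\Omega\setminus R$ is thin, and it contains no point of differentiability of $\omega$.
\end{proposition}

\begin{proof}
By a partition of unity, $\PP(R)$ is the convex hull of the sets $\PP(U)$, where $U$ runs over the open balls contained in $R$. Each $\PP(U)$ lies in the closure of its relative interior. Since $\PP(R)$ is not contained in a line, there are balls $U_0,U_1,U_2\subset R$ and non-collinear points $p_0,p_1,p_2$ such that $p_j$ is in the relative interior of $\PP(U_j)$. Let $Y_j\subset U_j$ be given by Lemma \ref{lem:slopes}(b), and set
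\[
u_j(v):=\omega(v)-p_j\cdot v.
\]

Fix $x\in\Omega$ and a small open ball $B$ centered at $x$. Suppose that $v,v+h\in B$ and $u_j(v)=u_j(v+h)$. If $B$ is small enough, there is $y\in Y_j$ with $y+h\in U_j$ and
\[
\Delta_h\omega(y)=p_j\cdot h=\Delta_h\omega(v).
\]
By \eqref{eq:incr}, $(v,y+h,v+h,y)$ is a collision. For $B$ small enough it lies in $\NN$, because it is close to the compact set $\{(x,y,x,y):y\in Y_j\}$. Since $\tilde g$ is an $\NN$-invariant which is constant on $U_j$, we get $\tilde g(v)=\tilde g(v+h)$. In other words, there are functions $\phi_j$ such that
\begin{equation}\label{eq:three}
\tilde g=\phi_0\circ u_0=\phi_1\circ u_1=\phi_2\circ u_2\qquad\text{on }B.
\end{equation}

We claim that $\phi_j$ is constant near every interior point $t$ of the interval $u_j(B)$. By symmetry we take $j=0$. The open sets $B^\pm:=\{v\in B:\pm(u_0(v)-t)>0\}$ are nonempty. Let $\Pi$ be the orthogonal projection on $\Vect(p_1-p_0,p_2-p_0)$. Choose $w^\pm\in B^\pm$ with $\Pi w^+\ne\Pi w^-$, and then a two-dimensional affine plane $T$ through $w^+$ and $w^-$ on which $\Pi$ is injective. The set $\pa B^+\cap B\cap T$ separates $w^+$ from $w^-$ in the disc $B\cap T$. By Lemma \ref{lem:top}, it contains a continuum $C$.

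On $C$ we have $u_0=t$, hence $\tilde g=\phi_0(t)$. As $\Pi$ is not constant on $C$, there is $m\in\{1,2\}$ such that $u_m=u_0-(p_m-p_0)\cdot v$ is not constant on $C$. By \eqref{eq:three}, $\phi_m$ equals $\phi_0(t)$ on the nontrivial interval $u_m(C)$. Take $z\in C$ such that $u_m(z)$ is interior to this interval. Then $\tilde g=\phi_0(t)$ on a ball centered at $z$ and contained in $B$. Since $z\in\pa B^+$, the image of this ball under $u_0$ contains an interval $[t,t+\eta)$ with $\eta>0$, and $\phi_0$ is constant there. The same argument with $B^-$ gives an interval $(t-\eta',t]$, and the claim follows.

Let now $v\in B\setminus R$. By the claim, $v$ is a maximum point or a minimum point in $B$ of each $u_j$. It cannot be a maximum point of $u_j$ and a minimum point of $u_m$ with $j\ne m$, since the nonzero linear function $u_j-u_m$ has no maximum in $B$. So $v$ is a common maximum point or a common minimum point of $u_0,u_1,u_2$. On the set of common maximum points, $u_1-u_0$ and $u_2-u_0$ are constant, and therefore so is $\Pi$. The same holds on the set of common minimum points. Thus $B\setminus R$ lies in the union of two affine subspaces of codimension two. Finally, if $\omega$ were differentiable at $v$, we would have $p_0=\nabla\omega(v)=p_1$, which is false.
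\end{proof}

It remains to understand what can happen on a thin set. Recall that the complement of a thin set in a connected open set is dense and connected.

\begin{lemma}\label{lem:thin}
Let $g$ be an $\NN$-invariant which vanishes outside a thin set $S$. Then $|g|$ takes at most one nonzero value.
\end{lemma}

\begin{proof}
Let $x$ be such that $g(x)\ne0$. The open set $\{(h,y):(x,y+h,x+h,y)\in\NN\}$ contains the connected set $\{0\}\times\Omega$. Let $G_x$ be the connected component containing it, and set
\[
E_x(h,y):=\Delta_h\omega(x)-\Delta_h\omega(y).
\]
The points $(h,y)\in G_x$ for which one of $x+h$, $y$, $y+h$ lies in $S$ form a thin subset of $G_x$. Outside this subset $E_x$ does not vanish, for otherwise \eqref{eq:incr} and \eqref{eq:inv} would give $g(x)=0$. By connectedness and density, there is $\sigma_x\in\{-1,1\}$ such that $\sigma_xE_x\ge0$ on $G_x$.

Let $x'$ be another point with $g(x')\ne0$. Choose $h$ such that $x+h$, $x'+h$ and $x'-h$ are not in $S$, and so small that $(h,x'),(h,x'-h)\in G_x$ and $(h,x),(-h,x+h)\in G_{x'}$. A direct computation gives
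\[
E_x(h,x')=-E_{x'}(h,x),\qquad E_x(h,x'-h)=E_{x'}(-h,x+h).
\]
If $\sigma_x=\sigma_{x'}$, the first identity forces $E_x(h,x')=0$. Then $(x,x'+h,x+h,x')$ is a collision in $\NN$, and $g(x)=g(x')$. If $\sigma_x=-\sigma_{x'}$, the second identity forces $E_x(h,x'-h)=0$. Then $(x,x',x+h,x'-h)$ is a collision in $\NN$, and $g(x)=-g(x')$.
\end{proof}

\noindent\textit{End of the proof of Theorem \ref{th:main}.}
Let $\mathcal X$ be the vector space of the $\NN$-invariants which vanish outside some thin set and at all points of differentiability of $\omega$. If $\dim\mathcal X\ge2$, there would be two points $x,x'$ such that $g\mapsto(g(x),g(x'))$ maps $\mathcal X$ onto $\R^2$. Some element of $\mathcal X$ would then take both values $1$ and $2$, contrary to Lemma \ref{lem:thin}. Hence $\mathcal X=\R\chi$, and by the same lemma $\chi$ (possibly zero) can be chosen with values in $\{-1,0,1\}$.

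All the functions \eqref{eq:general} are $\NN$-invariants. Conversely, let $g$ be an $\NN$-invariant, with $\Lambda$, $\tilde g$ and $R$ as in Proposition \ref{prop:seed}. By Proposition \ref{prop:spread}, $R$ is connected, so $\tilde g$ equals a constant $a$ on $R$, and $\tilde g-a\in\mathcal X$. This is \eqref{eq:general}.

We turn to the linearity of $\Lambda$. Since $\omega$ is non-degenerate on the connected set $R$, there is an open ball $B\subset R$ on which it is not affine. Being continuous, $\omega$ then satisfies $\omega(m+h)+\omega(m-h)\neq2\omega(m)$ for some $m,h$ with $m\pm h\in B$. The intermediate value theorem, applied to $\theta\in[0,1]\mapsto\omega(m'+\theta h)+\omega(m'-\theta h)$ for $m'$ near $m$, shows that $\Sigma:=\{\hat v+\hat w:v,w\in B\}$ has nonempty interior. For $v,w\in B$ we have $\Lambda(\hat v+\hat w)=g(v)+g(w)-2a$. So $\Lambda$ is bounded from below on each of the sets
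\[
\Sigma_n:=\{\hat v+\hat w:\ v,w\in B,\ g(v)\ge-n,\ g(w)\ge-n\},
\]
whose union is $\Sigma$. If $g$ is bounded from below, one of them is $\Sigma$. If $g$ is Borel, they are analytic sets, hence Lebesgue measurable, and one of them has positive measure. In both cases we conclude by Ostrowski's theorem: an additive function which is bounded on one side on a set of positive measure is linear \cite[Chapter 9]{Ku}.

Finally, if $g$ is continuous, then $\gamma\chi$ is continuous and vanishes on a dense set, so it is zero. \hfill$\qed$

\section{Proof of Theorem \ref{th:ae}}\label{sec:ae}

From now on $p:=\nabla\omega$. For two vectors $\xi,\zeta$, we denote by $\xi\wedge\zeta$ the matrix $(\xi_j\zeta_k-\xi_k\zeta_j)_{j,k}$. For $\varphi\in\CC_c^\infty(\Omega^2)$, possibly complex valued, we set
\[
\LL\varphi:=(\nabla_v-\nabla_{v_*})\varphi\wedge(p-p_*).
\]
This function is integrable and vanishes outside $A$. The first lemma is the identity of \cite{Spohn}, for which one weak derivative is enough.

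\begin{lemma}\label{lem:ibp}
Let $\omega\in W^{1,1}_{loc}(\Omega)$, $\varphi\in\CC_c^\infty(\Omega^2)$, and let $\Theta$ be a Borel function on $\R^{d+1}$. Then
\[
\iint\Theta(\hat v+\hat v_*)\,\LL\varphi\,dv\,dv_*=0
\]
as soon as the integrand is integrable.
\end{lemma}

\begin{proof}
Assume first that $\Theta$ is continuous and bounded. Fix $s=v+v_*$, and let $E(v):=\omega(v)+\omega(s-v)$ and $\Psi(t):=\int_0^t\Theta(s,t')\,dt'$. By the chain rule, $\Psi\circ E\in W^{1,1}_{loc}$, and the integrand equals $\nabla_v[\varphi(v,s-v)]\wedge\nabla_v[\Psi\circ E]$. Its integral in $v$ vanishes, because second derivatives commute. We then integrate in $s$. This shows that the image of the finite measure $\LL\varphi\,dv\,dv_*$ under $(v,v_*)\mapsto\hat v+\hat v_*$ is zero, which gives the general case.
\end{proof}

The second lemma allows us to stay away from the boundary of $A$.

\begin{lemma}\label{lem:partner}
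Let $\omega\in\CC^1(\Omega)$ be non-degenerate on a connected open set $\Omega'\subset\Omega$. For every $x\in\Omega$ there are an open ball $B$ centered at $x$ and an open set $V\Subset\Omega'$ such that $\bar B\times\bar V\subset A$ and $\omega$ is non-degenerate on $V$.
\end{lemma}

\begin{proof}
The set $p(\Omega')$ is connected and is not contained in a line. It has no isolated point, so $p(\Omega')\setminus\{p(x)\}$ is not contained in a line either. Choose three points of $\Omega'$ where $p$ takes non-collinear values different from $p(x)$. It suffices to take $B$ small, and for $V$ the union of small balls around these points.
\end{proof}

\begin{proposition}\label{prop:exp}
Under the assumptions of Theorem \ref{th:ae}, the function $f:=e^{\ii g}$ belongs to $W^{1,1}_{loc}(\Omega)$, and $\nabla f=\ii(b+c\,p)f$ for some $b\in\R^d$ and $c\in\R$.
\end{proposition}

\begin{proof}
Let $\UU=\Omega^2$ in case (i) and $\UU=A$ in case (ii). Lemma \ref{lem:ibp} with $\Theta=e^{\ii\Phi}$ and a partition of unity give
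\begin{equation}\label{eq:weak}
\iint ff_*\,\LL\varphi\,dv\,dv_*=0\qquad\text{for all }\varphi\in\CC_c^\infty(\UU).
\end{equation}

\emph{Step 1: regularity.} Every point of $\Omega$ is the center of a ball $B$ such that $B\times V\subset\UU$ for some open set $V$ on which $\omega$ is non-degenerate. This is clear in case (i), and follows from Lemma \ref{lem:partner} in case (ii). For $\varphi=\alpha(v)\beta(v_*)$ with $\alpha\in\CC_c^\infty(B)$ and $\beta\in\CC_c^\infty(V)$,
\begin{equation}\label{eq:product}
\LL\varphi=\big(\beta_*\nabla\alpha-\alpha\,(\nabla\beta)_*\big)\wedge(p-p_*).
\end{equation}
Suppose that $\int f\beta=0$, and set
\begin{equation}\label{eq:m}
\xi:=\int f\beta\,p,\qquad m_f(v):=\Big(\int f\,\nabla\beta\Big)\wedge p(v)-\int f\,\nabla\beta\wedge p.
\end{equation}
Then \eqref{eq:weak} reads $\int f\,(\xi\wedge\nabla\alpha-\alpha\,m_f)\,dv=0$. In other words, $\xi\wedge\nabla f=-m_ff\in L^1_{loc}(B)$.

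Let $j,k$ be as in \eqref{eq:nd} for $V$. Since $|f|=1$, the functions $f,fp_j,fp_k$ are linearly independent over $\mathbb C$ on $V$. We can thus choose two functions $\beta$ with $\int f\beta=0$ for which $(\xi_j,\xi_k)$ equals $(1,0)$ and $(0,1)$. The corresponding vectors $\xi^1,\xi^2$ are independent, so the linear map $\zeta\mapsto(\xi^1\wedge\zeta,\xi^2\wedge\zeta)$ is injective. Hence $\nabla f\in L^1_{loc}(B)$. We have shown that $f\in W^{1,1}_{loc}(\Omega)$. As $|f|=1$, we may write $\nabla f=\ii fq$ with $q\in L^1_{loc}(\Omega,\R^d)$.

\smallskip
\emph{Step 2: a pointwise identity.} Some care is needed here, because $q\wedge p$ is not known to be locally integrable. Let $T$ be the distribution $\nabla\wedge(fp)$. Identity \eqref{eq:weak} says that $(\nabla_v-\nabla_{v_*})\wedge\big(ff_*(p-p_*)\big)=0$ in $\UU$, that is,
\begin{equation}\label{eq:tensor}
T\otimes f+f\otimes T=\ii ff_*\,(q\wedge p_*+q_*\wedge p)\qquad\text{in }\UU,
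\end{equation}
where $\otimes$ is the product of a distribution in $v$ and a distribution in $v_*$.

We claim that $T=\ii f\,q\wedge p$. In case (ii), $p$ is locally bounded and this follows by mollifying $f$. In case (i), we test \eqref{eq:tensor} in $v_*$ against a function $\beta$ with $\int f\beta=1$, and find that $T=\ii f\kappa$ with $\kappa\in L^1_{loc}(\Omega)$. Then $\kappa+\kappa_*=q\wedge p_*+q_*\wedge p$ a.e.\ in $\Omega^2$. Average this over $B(x,\varepsilon)^2$, where $x$ is a Lebesgue point of $\kappa$, $p$ and $q$. Letting $\varepsilon\to0$, we get $\kappa(x)=q(x)\wedge p(x)$, as claimed.

In both cases \eqref{eq:tensor} becomes
\begin{equation}\label{eq:strong}
(q-q_*)\wedge(p-p_*)=0
\end{equation}
a.e.\ in $\UU$. This relation is trivial outside $A$, so it holds a.e.\ in $\Omega^2$.

\smallskip
\emph{Step 3: linear algebra.} Relation \eqref{eq:strong} holds for any two points of the essential range of $(p,q)$. By non-degeneracy, this range contains three points $(p^n,q^n)$, $n=0,1,2$, such that the $p^n$ are not collinear. We get $q^1-q^0=c\,(p^1-p^0)$ and $q^2-q^0=c'(p^2-p^0)$ for some $c,c'\in\R$. The relation between the points $1$ and $2$ then gives $c=c'$. Thus $q^n=b+c\,p^n$ for $n=0,1,2$ and some $b\in\R^d$. For a.e.\ $v$, the vector $\zeta=q(v)-b-c\,p(v)$ now satisfies $\zeta\wedge(p(v)-p^n)=0$ for each $n$. Therefore $\zeta\wedge(p^1-p^0)=\zeta\wedge(p^2-p^0)=0$, and $\zeta=0$.
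\end{proof}

\noindent\textit{End of the proof of Theorem \ref{th:ae}.}
The product of the bounded $W^{1,1}_{loc}$ functions $e^{\ii g}$ and $e^{-\ii(b\cdot v+c\omega)}$ has zero gradient by Proposition \ref{prop:exp}. So there is $a\in\R$ such that $\tilde g:=g-a-b\cdot v-c\,\omega$ belongs to $2\pi\Z$ almost everywhere. The function $\sqrt2\,\tilde g$ also satisfies the assumptions of the theorem, hence $e^{\ii\sqrt2\tilde g}\in W^{1,1}_{loc}(\Omega)$. Outside a negligible set, this function takes countably many values. The gradient of a Sobolev function vanishes a.e.\ on each level set, so $e^{\ii\sqrt2\tilde g}$ is constant. Since $t\mapsto e^{\ii\sqrt2t}$ is injective on $2\pi\Z$, the function $\tilde g$ is constant almost everywhere. \hfill$\qed$

\section{Proof of Theorem \ref{th:coer}}\label{sec:coer}

We keep the notation of Section \ref{sec:ae} and write $r'=r/(r-1)$. Constants $C$ never depend on $g$ or on the test functions $\varphi$ and $\alpha$. We use the inequality of Ne\v cas (cf.\ \cite[Chapter II]{So}): if $B$ is a ball, $1<r<\infty$, and $g\in L^r(B)$ has mean value $g_B$, then
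\begin{equation}\label{eq:necas}
\|g-g_B\|_{L^r(B)}\le C\sup\Big\{\Big|\int g\,\nabla\alpha\Big|:\ \alpha\in\CC_c^\infty(B),\ \|\alpha\|_{W^{1,r'}}\le1\Big\}.
\end{equation}
Fix a connected open set $\Omega'\Subset\Omega$ which contains $K$ and on which $\omega$ is non-degenerate. We first obtain the estimate up to finitely many linear forms.

\begin{proposition}\label{prop:fredholm}
There are continuous linear forms $\ell_1,\dots,\ell_N$ on $L^r(\Omega')$ such that, for all $g\in L^r_{loc}(\Omega)$,
\begin{equation}\label{eq:fredholm}
\|g\|_{L^r(\Omega')}\le C\Big(D_r(g)+\sum_{n=1}^N|\ell_n(g)|\Big).
\end{equation}
\end{proposition}

\begin{proof}
Every point of $A$ has arbitrarily small charts $U\Subset A$ such that $J$ and $1/J$ are bounded on $U$, and $W$ has a positive lower bound on $U\times U$. In the coordinates \eqref{eq:chart}, let $\Phi_g(Z)$ be (a Borel version of) the mean value of $g+g_*$ with respect to $\tau$. Jensen's inequality gives
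\begin{equation}\label{eq:jensen}
\|g+g_*-\Phi_g(\hat v+\hat v_*)\|_{L^r(U)}\le C\,D_r(g).
\end{equation}

Let $x\in\overline{\Omega'}$, and let $B$ and $V$ be given by Lemma \ref{lem:partner}. We cover $\bar B\times\bar V$ by finitely many such charts. Using a partition of unity, Lemma \ref{lem:ibp} with $\Theta=\Phi_g$, and \eqref{eq:jensen}, we find
\begin{equation}\label{eq:approx}
\Big|\iint(g+g_*)\,\LL\varphi\,dv\,dv_*\Big|\le C\,D_r(g)\,\|\varphi\|_{W^{1,r'}}\qquad\text{for }\varphi\in\CC_c^\infty(B\times V).
\end{equation}
Take $\varphi=\alpha(v)\beta(v_*)$ with $\int\beta=0$, and put $\xi:=\int\beta\,p$. The integrals of $\nabla\alpha$, $\nabla\beta$, $\nabla\alpha\wedge p$ and $\nabla\beta\wedge p$ all vanish. Hence \eqref{eq:product} yields
\[
\iint(g+g_*)\,\LL\varphi\,dv\,dv_*=\xi\wedge\int g\,\nabla\alpha-\int\alpha\,m_g,
\]
with $m_g$ defined as in \eqref{eq:m}. On $B$, $|m_g|$ is bounded by a constant times $|\int g\nabla\beta|+|\int g\nabla\beta\wedge p|$. The entries of these two integrals are continuous linear forms on $L^r(\Omega')$.

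Since $\omega$ is non-degenerate on $V$, we can fix two functions $\beta$ whose vectors $\xi$ are independent. Then \eqref{eq:approx} and \eqref{eq:necas} bound $\|g-g_B\|_{L^r(B)}$ by an expression like the right-hand side of \eqref{eq:fredholm}. Moreover $B\cap\Omega'$ has positive measure, so
\[
|g_B|\le C\Big(\|g-g_B\|_{L^r(B)}+\Big|\int_{B\cap\Omega'}g\Big|\Big).
\]
Thus $\|g\|_{L^r(B)}$ obeys a bound of the same kind. We conclude by covering $\overline{\Omega'}$ with finitely many balls $B$.
\end{proof}

\noindent\textit{End of the proof of Theorem \ref{th:coer}.}
We remove the linear forms by the usual Peetre--Tartar argument. Let $\mathcal E:=\Vect(1,v_1,\dots,v_d,\omega)$. Adding an element of $\mathcal E$ to $g$ does not change $D_r(g)$. So if \eqref{eq:coer} fails, there are $g_m\in L^r_{loc}(\Omega)$ such that
\[
\|g_m\|_{L^r(\Omega')}=\operatorname{dist}_{L^r(\Omega')}(g_m,\mathcal E)=1,\qquad D_r(g_m)\to0.
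\]
Along a subsequence, all the $\ell_n(g_m)$ converge. Applying \eqref{eq:fredholm} to differences, we see that $g_m$ converges in $L^r(\Omega')$ to some $g$, which is at distance $1$ from $\mathcal E$.

For a chart $U\subset\Omega'\times\Omega'$ as above, the left-hand side of \eqref{eq:jensen} is continuous on $L^r(\Omega')$. It therefore vanishes at $g$. Thus $g$ is conserved near every point of $A\cap(\Omega'\times\Omega')$. Theorem \ref{th:ae}(ii), applied on $\Omega'$, gives $g\in\mathcal E$, a contradiction. \hfill$\qed$

\end{document}
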